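\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{CR contractions and their eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Yoccoz proved that a germ of smooth CR manifold of hypersurface
type with a CR contraction embeds in $\CC^n$ as a weighted homogeneous
polynomial hypersurface, on which the contraction acts by its
holomorphic normal form. We give a short, self-contained proof. The
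components of the embedding are constructed on the manifold itself, as
generalized eigenfunctions of the pull-back by the contraction. The
polynomial equations then follow by expanding other eigenfunctions in
terms of them. No extension theorem, integrability theorem or normal
form theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Throughout, smooth means $\mathcal C^\infty$. A {\it CR structure} on a
smooth manifold $M$ is a smooth complex sub-bundle $\LL\subset\CC TM$
such that $\LL\cap\overline\LL=0$ and the sections of $\LL$ are closed
under the Lie bracket. It is of {\it hypersurface type} if
$\dim M=2n-1$ and $\LL$ has rank $n-1$. We regard $\LL$ as the bundle
of $(0,1)$-vectors, so that a {\it CR function} is a smooth function
annihilated by the sections of $\LL$.
\medskip

A {\it contraction} of the germ $(M,0)$ is a germ of smooth
diffeomorphism $f$ fixing $0$ such that all eigenvalues of $df_0$ lie
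in the open unit disc. It is a {\it CR contraction} if moreover
$df(\LL)=\LL$.

\subsection{}
Our aim is a simple proof of the following theorem of Kim and Yoccoz
\cite[Theorem 3.2]{KY}, which is stated in detail as
Theorem~\ref{main} below. If $(M,0)$ is of hypersurface type and has a
CR contraction $f$, then it has a smooth CR embedding in $\CC^n$ for
which:
\begin{itemize}
\item[(i)] the image is the zero set of a real weighted homogeneous
polynomial;
\item[(ii)] $f$ becomes the restriction of a holomorphic polynomial map
in Poincar\'e--Dulac normal form;
\item[(iii)] the nonlinear monomials of the defining polynomial are
extended resonances of $f$.
\end{itemize}
Nothing is assumed about the Levi form, in contrast with the earlier
rigidity theorems of Schoen \cite{Sch} and Kim--Schmalz \cite{KS}.
\medskip

The proof in \cite{KY}, the only one we know of, works in an ambient
space. The CR structure is extended to a complex structure, up to a
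flat error, by a theorem of Catlin. The map $f$ is extended with it,
and the new structure is rectified by the Newlander--Nirenberg theorem.
A separate study of hypersurfaces invariant under holomorphic
contractions produces a polynomial model. Finally, the normal form
theorem for smooth contractions conjugates $f$ to the model map, and
the conjugacy is shown to be CR.
\medskip

We stay on $M$ and study the linear operator $f^*u=u\circ f$. A
geometric series inverts $f^*-\lambda$ on functions vanishing to high
order, so generalized eigenfunctions of $f^*$ can be built from finite
jets and are determined by them. Starting from jets that satisfy the CR
equations, we obtain eigenfunctions $z_1,\dots,z_n$ that satisfy them
exactly; this is the embedding. The functions $\re z_n$ and
$z_j\circ f$ are again eigenfunctions, hence resonant polynomials in
$z$ and $\bar z$; these are the equation of the image and the normal
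form. The only tools are Taylor's formula, the inverse function theorem
and linear algebra.
\medskip

The individual devices are not new. The geometric series goes back to
Koenigs \cite{Ko} and Sternberg \cite{St}. Kvalheim and Revzen
\cite{KR} construct smooth eigenfunctions from approximate ones, and
classify them when $df_0$ is semi-simple and non-resonant. In the
holomorphic category, Ornea and Verbitsky \cite{OV} use $f^*$-finite
functions to embed Hopf manifolds, and Morvan \cite{Mo} uses the
grading by eigenvalues to treat invariant ideals. Solving the CR
equations to finite order is standard (see \cite{BER}). Removing an
error of high order by iterating $f$ is an idea that we take from
\cite[Lemma 3.1 and \S5.2.3]{KY}. What this paper adds is the
observation that the eigenfunctions can be chosen CR, and that this
gives the whole theorem.

\subsection{Organization of this paper}
Section 2 describes the eigenfunctions of any smooth contraction.
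Section 3 brings in the CR structure and proves the theorem. Section 4,
which the proof does not need, treats embedded hypersurfaces and higher
codimension. One standard estimate for iterates is proved in the
appendix (Section 5).

\section{Eigenfunctions of a smooth contraction}

\subsection{Notation}
Let $f$ be a contraction of a germ $(M,0)$ of dimension $d$. As $df_0$
has spectral radius less than $1$, there are coordinates centered at
$0$ and a number $\theta<1$ such that $\|df_x\|\le\theta$ near $0$, in
the Euclidean norm. Every small closed ball $B$ centered at $0$ is then
mapped into itself, and
\begin{equation}\label{contr}
|f^\nu(x)|\le\theta^\nu|x|,\qquad \|d(f^\nu)_x\|\le\theta^\nu
\qquad(x\in B,\ \nu\ge0).
\end{equation}

Let $\cE$ be the algebra of germs at $0$ of smooth complex-valued
functions, and $\mm$ the ideal of those vanishing at $0$. By Taylor's
formula, $\mm^k$ consists of the germs whose derivatives of order less
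than $k$ vanish at $0$. The pull-back $f^*u=u\circ f$ is an
automorphism of $\cE$ preserving each $\mm^k$. It acts on
$\mm/\mm^2=\CC T_0^*M$ by the transpose of $df_0$.

For $\lambda\in\CC\setminus\{0\}$, put
$$
\cE_\lambda=\{u\in\cE \mid (f^*-\lambda)^pu=0\text{ for some }p\}.
$$
We call its elements {\it eigenfunctions} with eigenvalue $\lambda$,
omitting the word ``generalized''. We have
\begin{equation}\label{rules}
f^*\cE_\lambda\subset\cE_\lambda,\qquad
\overline{\cE_\lambda}=\cE_{\bar\lambda},\qquad
\cE_\lambda\,\cE_\mu\subset\cE_{\lambda\mu}.
\end{equation}
The first two relations are clear. For the third, suppose that
$(f^*-\lambda)^pu=(f^*-\mu)^qv=0$, and use induction on $p+q$ with the
identity
$$
(f^*-\lambda\mu)(uv)=\big((f^*-\lambda)u\big)\,f^*v
+\lambda u\,(f^*-\mu)v .
$$

\subsection{Functions vanishing to high order}

\begin{lem}\label{invert}
If $k\ge1$ and $\theta^k<|\lambda|$, then
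$f^*-\lambda:\mm^k\to\mm^k$ is bijective. In particular,
$\cE_\lambda\cap\mm^k=0$.
\end{lem}

\begin{proof}
Let $g\in\mm^k$. On a small ball, each derivative of $g\circ f^\nu$ is
$O(\theta^{k\nu})$, by the chain rule (see Lemma~\ref{decay}).
Therefore
$$
Sg=-\sum_{\nu\ge0}\lambda^{-\nu-1}\,g\circ f^\nu
$$
converges there with all its derivatives, and $Sg\in\mm^k$. By
telescoping, $(f^*-\lambda)Sg=S(f^*-\lambda)g=g$.
\end{proof}

\subsection{Eigenfunctions are polynomials}

\begin{prop}\label{poly}
Suppose that $w_j\in\cE_{\mu_j}\cap\mm$, $1\le j\le d$, and that the
differentials $dw_j(0)$ form a basis of $\CC T_0^*M$. Then the
monomials $w^\alpha$ are linearly independent, and $\cE_\lambda$ is
spanned by those with $\mu^\alpha=\lambda$.
\end{prop}

\begin{proof}
By Taylor's formula, the $w^\alpha$ with $|\alpha|<k$ form a basis of
$\cE/\mm^k$, for every $k$. This gives the independence. By
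\eqref{rules}, $w^\alpha\in\cE_{\mu^\alpha}$, so this basis consists of
generalized eigenvectors of $f^*$. Hence any $u\in\cE_\lambda$ is
congruent modulo $\mm^k$ to a linear combination $Q(w)$ of monomials
with $\mu^\alpha=\lambda$. For large $k$ we get
$u-Q(w)\in\cE_\lambda\cap\mm^k=0$.
\end{proof}

\section{CR structures preserved by a contraction}

Now let $f$ be a CR contraction of $(M,0)$, and let $m$ be the rank of
$\LL$. Denote by $W\subset\CC T^*_0M$ the annihilator of $\LL_0$. It is
invariant under $f^*$.

\subsection{Approximate CR functions}
For $k\ge1$, put
$$
\cA_k=\{u\in\mm \mid Lu\in\mm^k\text{ for every section $L$ of }\LL\}.
$$
This space contains $\mm^{k+1}$. It is invariant under $f^*$, because
$L(f^*u)=f^*((f_*L)u)$ and $f_*L$ is again a section of $\LL$. The map
$u\mapsto du(0)$ sends it into $W$.

\begin{lem}\label{formal}
The map $\cA_k\to W$ is onto.
\end{lem}

\begin{proof}
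Choose $t_1,\dots,t_m\in\mm$ whose differentials restrict to a basis of
$\LL_0^*$, and let $L_1,\dots,L_m$ be the frame of $\LL$ near $0$ with
$L_it_j=\delta_{ij}$. The bracket $[L_i,L_j]$ is a section of $\LL$
that annihilates $t_1,\dots,t_m$, so it is zero. Given $\xi\in W$, take
any $h\in\mm$ with $dh(0)=\xi$, and set
$$
v=\sum_{|\alpha|\le k}\frac{(-t)^\alpha}{\alpha!}\,L^\alpha h .
$$
Since the $L_j$ commute, the sum for $L_jv$ telescopes:
$$
L_jv=\sum_{|\alpha|=k}\frac{(-t)^\alpha}{\alpha!}\,L_jL^\alpha h
\ \in\ \mm^k .
$$
Thus $v\in\cA_k$. Also $L_jh(0)=0$ for all $j$, so $v-h\in\mm^2$ and
$dv(0)=\xi$.
\end{proof}

\subsection{CR eigenfunctions}
The next statement is the heart of the proof.

\begin{prop}\label{exact}
Let $\xi\in W$ be a generalized eigenvector of $f^*$ with eigenvalue
$\lambda$. Then there is a CR function $z\in\cE_\lambda\cap\mm$ with
$dz(0)=\xi$.
\end{prop}

\begin{proof}
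Fix $k\ge1$ with $\theta^k<|\lambda|$. The map $\cA_k/\mm^{k+1}\to W$
is a surjection of finite dimensional spaces and commutes with $f^*$.
It therefore maps each generalized eigenspace onto the corresponding
one. So there is $v\in\cA_k$ with $dv(0)=\xi$ and
$(f^*-\lambda)^pv\in\mm^{k+1}$ for some $p$. By Lemma~\ref{invert},
there is $g\in\mm^{k+1}$ with $(f^*-\lambda)^pg=(f^*-\lambda)^pv$. Then
$z=v-g$ lies in $\cA_k\cap\cE_\lambda$, and $dz(0)=\xi$.

It remains to show that every $u\in\cA_k$ with $(f^*-\lambda)^pu=0$ is
CR. We use induction on $p$, the case $p=0$ being trivial. By the
inductive hypothesis $(f^*-\lambda)u$ is CR, which means that
$$
du(df(X))=\lambda\,du(X)\qquad(X\in\LL_x,\ x\in B)
$$
on a small ball $B$. Since $u\in\cA_k$, we also have
$|du(X)|\le C|x|^k|X|$ for these $X$. Iterating the identity and using
\eqref{contr}, we find
$$
|du(X)|=|\lambda|^{-\nu}\,\big|du\big(d(f^\nu)(X)\big)\big|
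\le C\Big(\frac{\theta^{k+1}}{|\lambda|}\Big)^{\nu}|x|^k|X| .
$$
Letting $\nu\to\infty$ gives $du(X)=0$.
\end{proof}

\subsection{Resonances and the polynomial model}
Let $\NN=\{0,1,2,\dots\}$. For $\lambda=(\lambda_1,\dots,\lambda_n)$
with $0<|\lambda_j|<1$, the sets of {\it resonances} and of {\it
extended resonances} are the finite sets
\begin{align*}
\cR_j&=\{I\in\NN^n \mid |I|\ge2,\ \lambda^I=\lambda_j\},\\
\cR'_j&=\{(I,I')\in\NN^n\times\NN^n \mid |I|+|I'|\ge2,\
\lambda^I\bar\lambda^{I'}=\lambda_j\}.
\end{align*}
A holomorphic contraction $P$ of $(\CC^n,0)$ is in {\it normal form},
with eigenvalues $\lambda$, if
$$
P_j(z)=(Az)_j+\sum_{I\in\cR_j}c_{j,I}\,z^I\qquad(1\le j\le n),
$$
where $A$ is linear with semi-simple part
$\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. These are the notions of
\cite[\S2]{KY}, where coordinates with equal eigenvalues are grouped
into vector variables. We write $z'=(z_1,\dots,z_{n-1})$.

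\begin{thm}[Kim--Yoccoz]\label{main}
Let $(M,0)$ be a germ of smooth CR manifold of hypersurface type and of
dimension $2n-1$, and let $f$ be a CR contraction of it. The
eigenvalues of $f^*$ on $W$, counted with multiplicity, can be listed
as $\lambda_1,\dots,\lambda_n$, with $\lambda_n$ real, so that there is
a smooth CR embedding $\psi:(M,0)\to(\CC^n,0)$ with the following
properties.
\begin{itemize}
\item[(1)] The image is the germ of $\{\re z_n=\rho(z',\bar z')\}$,
where $\rho$ is a real-valued polynomial and $\re z_n-\rho$ is weighted
homogeneous for some positive integer weights.
\item[(2)] $\psi\circ f=P\circ\psi$, where $P$ is a holomorphic
polynomial contraction in normal form with eigenvalues
$\lambda_1,\dots,\lambda_n$.
\item[(3)] Each monomial $z^I\bar z^{I'}$ of $\rho$ has
$(I,I')\in\cR'_n$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{main}}\label{proof}
{\it The coordinates.} We have $\dim W=n$, and
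$W+\overline W=\CC T_0^*M$ because $\LL_0\cap\overline\LL_0=0$. Hence
$W\cap\overline W$ is a line. It is invariant under conjugation and
under $f^*$, so it is spanned by a real eigenvector $\eta$, whose
eigenvalue $\lambda_n$ is real. Complete $\xi_n=i\eta$ to a basis
$\xi_1,\dots,\xi_n$ of $W$ consisting of generalized eigenvectors, with
eigenvalues $\lambda_1,\dots,\lambda_n$. Proposition~\ref{exact} gives
CR functions $z_j\in\cE_{\lambda_j}\cap\mm$ with $dz_j(0)=\xi_j$. Put
$\psi=(z_1,\dots,z_n)$.

Since $\bar\xi_n=-\xi_n$, the $2n-1$ covectors
$\xi_1,\dots,\xi_n,\bar\xi_1,\dots,\bar\xi_{n-1}$ span $W+\overline W$,
and so form a basis of $\CC T_0^*M$. Consequently $(z',\im z_n)$ is a
chart of $M$ at $0$, and Proposition~\ref{poly} applies to
$w=(z,\bar z')$.
\medskip

{\it The image.} Since $\lambda_n$ is real, $\re z_n\in\cE_{\lambda_n}$
by \eqref{rules}. Its differential at $0$ is $\re(i\eta)=0$. By
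Proposition~\ref{poly}, it is a combination of monomials in
$(z,\bar z')$ of degree at least $2$ and with eigenvalue $\lambda_n$.
None of them contains $z_n$, for its eigenvalue would then have modulus
less than $|\lambda_n|$. Thus
$$
\re z_n=\rho(z',\bar z')\quad\text{on }M,
$$
where $\rho$ satisfies (3). As $(z',\im z_n)$ is a chart, $\rho$ is
real-valued and $\psi$ is a diffeomorphism onto the germ of this graph.
The $z_j$ are CR, so $d\psi$ maps $\LL$ into the $(0,1)$-bundle of the
graph, and onto it because both have rank $n-1$. Hence $\psi$ is a CR
embedding.

The weights $r_j=-\log|\lambda_j|>0$ satisfy
$\sum_j(I_j+I'_j)r_j=r_n$ for all $(I,I')\in\cR'_n$. This homogeneous
linear system has integer coefficients, so its rational solutions are
dense in its real ones. It therefore has a solution in positive
integers, which proves (1).
\medskip

{\it The map.} The function $z_j\circ f$ is CR and lies in
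$\cE_{\lambda_j}$. By Proposition~\ref{poly}, it equals
$P_j(z,\bar z')$ for a polynomial $P_j$ whose monomials have eigenvalue
$\lambda_j$. The covectors $\bar\xi_1,\dots,\bar\xi_{n-1}$ span a
complement of $W$, so $\LL$ has a frame $L_1,\dots,L_{n-1}$ with
$L_a\bar z_b=\delta_{ab}$ for $a,b<n$. Then
$$
0=L_a(z_j\circ f)=\frac{\partial P_j}{\partial\bar z_a}(z,\bar z')
\quad\text{on }M .
$$
The monomials in $(z,\bar z')$ are linearly independent on $M$, so
$P_j$ does not involve $\bar z'$. Thus $\psi\circ f=P\circ\psi$, where
$P_j$ is a combination of the $z^I$ with $\lambda^I=\lambda_j$. The
linear part of $P$ expresses $f^*|_W$ in the basis $\xi_1,\dots,\xi_n$,
so its semi-simple part is $\Lambda$. This proves (2). \qed

\section{Applications and Remarks}

\subsection{Invariant hypersurfaces in $\CC^n$}
The classification of embedded hypersurfaces \cite[Theorem 2.3]{KY} is
a step in the original proof. Here it is a by-product.

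\begin{cor}
Let $P$ be a holomorphic contraction in normal form, and $(M,0)$ a
smooth real hypersurface germ invariant under $P$. After a linear
change of coordinates commuting with $\Lambda$ and a renumbering, $M$
is given by $\re z_n=\rho(z',\bar z')$, with $\rho$ as in
Theorem~\ref{main}.
\end{cor}

\begin{proof}
Since $P$ commutes with $\Lambda$, the operator $P^*$ preserves the
finite dimensional space spanned by the $z^I$ with
$\lambda^I=\lambda_j$. The map $\Lambda^{-1}\circ P$ has unipotent
linear part, so it acts unipotently on jets of any order. Hence
$P^*-\lambda_j$ is nilpotent on that space, and the restrictions
$z_j|_M$ are CR eigenfunctions of $f=P|_M$. Their differentials form a
basis of $W$, and the eigenvector $i\eta$ is a combination of those
with one and the same eigenvalue. We can thus arrange that
$d(z_n|_M)(0)=i\eta$, and \S\ref{proof} applies to these coordinates.
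\end{proof}

\subsection{Higher codimension}
The proof of Proposition~\ref{exact} places no condition on the
codimension, and the rest of the argument changes little.

\begin{cor}
Let $(M,0)$ be a smooth CR germ of dimension $2m+c$, with $\LL$ of rank
$m$, that has a CR contraction. Then it embeds in $\CC^{m+c}$ as a
submanifold defined by weighted homogeneous polynomials, and the
contraction extends to a holomorphic one in normal form.
\end{cor}

\begin{proof}
Take CR eigenfunctions $z_1,\dots,z_{m+c}$ whose differentials form a
basis of $W$. Since $W+\overline W=\CC T_0^*M$, they define a CR
embedding, and after renumbering Proposition~\ref{poly} applies to
$w=(z,\bar z_1,\dots,\bar z_m)$. It gives equations $\bar z_j=Q_j(w)$
for $j>m$, homogeneous for the weights $-\log|\lambda_l|$. The $c$
functions $\bar z_j-Q_j(w)$ on $\CC^{m+c}$ have $\CC$-linearly
independent differentials at $0$, so their common zero set lies in a
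submanifold of real codimension $c$. It contains the image of $M$,
which has that codimension, so the two germs coincide. The contraction
is treated as in \S\ref{proof}.
\end{proof}

\subsection{A remark on the definition}
We require contractions to be invertible, as do the normal form
arguments of \cite[\S5]{KY}. This cannot be dropped, since otherwise a
constant map would be a CR contraction of every CR germ.

\section{Appendix: Derivatives of the iterates}

We prove the standard estimate used in Lemma~\ref{invert}, keeping the
notation of Section 2.

\begin{lem}\label{decay}
Let $g\in\mm^k$, $k\ge1$. There is a ball $B$ centered at $0$ such
that, for every $r\ge0$,
$$
a_r(\nu):=\sup_B\|D^r(g\circ f^\nu)\|=O(\theta^{k\nu})
\qquad(\nu\to\infty).
$$
\end{lem}

\begin{proof}
The germ $g$ is a finite sum of products of $k$ elements of $\mm$, so
by Leibniz's rule we may assume that $k=1$. Take a small closed ball
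$B$ near which $g$ is defined. For $r=0,1$ the claim follows from
\eqref{contr}. For $r\ge2$, the chain rule applied to
$(g\circ f^\nu)\circ f$ gives
$$
a_r(\nu+1)\le\theta^ra_r(\nu)+C_r\big(a_1(\nu)+\dots+a_{r-1}(\nu)\big),
$$
where $C_r$ depends only on $r$, $f$ and $B$. By induction on $r$, the
sequence $b(\nu)=\theta^{-\nu}a_r(\nu)$ therefore satisfies
$b(\nu+1)\le\theta^{r-1}b(\nu)+C$. Since $\theta^{r-1}<1$, it is
bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\it
Real submanifolds in complex space and their mappings}, Princeton Math.
Series 47, Princeton Univ. Press, 1999.

\bibitem{KS} K.-T. Kim and G. Schmalz, {\it Dynamics of local
automorphisms of embedded CR-manifolds}, Math. Notes 76 (2004),
443--446.

\bibitem{KY} K.-T. Kim and J.-C. Yoccoz, {\it CR manifolds admitting a
CR contraction}, arXiv:0807.0482 (2008).

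\bibitem{Ko} G. Koenigs, {\it Recherches sur les int\'egrales de
certaines \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3)
1 (1884), suppl\'ement, 3--41.

\bibitem{KR} M. D. Kvalheim and S. Revzen, {\it Existence and
uniqueness of global Koopman eigenfunctions for stable fixed points and
periodic orbits}, arXiv:1911.11996.

\bibitem{Mo} K. Morvan, {\it Singularities admitting contracting
automorphisms}, arXiv:2412.11583.

\bibitem{OV} L. Ornea and M. Verbitsky, {\it Non-linear Hopf manifolds
are locally conformally K\"ahler}, arXiv:2202.12398.

\bibitem{Sch} R. Schoen, {\it On the conformal and CR automorphism
groups}, Geom. Funct. Anal. 5 (1995), 464--481.

\bibitem{St} S. Sternberg, {\it Local contractions and a theorem of
Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

\end{thebibliography}

\end{document}
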